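# A direct proof of the Ewald conditions for deeply monotone polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo, Pelayo and Santos proved that every deeply monotone polytope satisfies the strong and star Ewald conditions, and hence Ewald's conjecture. We prove their theorem in half a page, directly from the definitions. The hypothesis is applied at the two ends of an edge and at two opposite corners of a rectangle. The proof uses no induction, face displacements, classification of polygons or total unimodularity. Separately, we give a short proof of Tu's theorem that the facet normals of a deeply monotone polytope form a unimodular system.

## 1. The theorem

Let $P\subset\mathbb R^n$ be an $n$-dimensional lattice polytope. The *edge vectors* at a vertex $v$ are the primitive integer vectors that point from $v$ along the edges at $v$. The *normal* of a facet $F$ is its primitive outer normal $a_F$, regarded as a linear functional.

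The polytope $P$ is *monotone* if it has both of the following properties.

- It is *smooth*: the normals of the facets through each vertex form a basis of the dual lattice.
- It is *reflexive*: every facet inequality has the form $a_F(x)\le 1$.

A monotone polytope is *deeply monotone* [1, Definition 4.9] if, at every vertex $v$ with edge vectors $u_1,\dots,u_n$, it contains the *corner parallelepiped*
$$\{v+t_1u_1+\dots+t_nu_n : 0\le t_i\le 1\}.$$

The *Ewald set* of $P$ is
$$\mathcal E(P)=\mathbb Z^n\cap P\cap(-P).$$
There are three Ewald conditions [1, Definition 3.7].

- **Weak:** $\mathcal E(P)$ contains a basis of $\mathbb Z^n$.
- **Strong:** for every facet $F$, the set $\mathcal E(P)\cap F$ contains a basis of $\mathbb Z^n$.
- **Star:** for every nonempty proper face $f$, there is a $\lambda\in\mathcal E(P)$ such that $\lambda$ lies on exactly one of the facets containing $f$, and $-\lambda$ lies on none of them.

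In the notation of [1, 3], the last condition reads $\lambda\in\operatorname{Star}^*(f)$ and $-\lambda\notin\operatorname{Star}(f)$. The two formulations agree because the ridges containing $f$ are the pairwise intersections of the facets containing $f$.

The following is the full statement of [1, Theorem 4.14].

**Theorem 1 (Crespo–Pelayo–Santos).** *Let $P$ be a deeply monotone polytope.*

*(a) Every edge vector of $P$ lies in $\mathcal E(P)$.*

*(b) If $u,u'$ are distinct edge vectors at the same vertex, then $u+u'$ or $u-u'$ lies in $\mathcal E(P)$.*

*(c) $P$ satisfies the strong Ewald condition, and hence the weak one.*

*(d) $P$ satisfies the star Ewald condition.*

### Previous work

Ewald [2] conjectured, in dual form, that every monotone polytope satisfies the weak condition. Øbro [4] verified the strong condition by computer for $n\le7$. McDuff [3] introduced the star condition and proved it for $n\le 3$. She also showed that it implies that the central fiber of the associated symplectic toric manifold is a stem.

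I know of two earlier proofs of Theorem 1.

1. **Crespo, Pelayo and Santos [1]** work with the *first displacement* of a face, which is the slice of $P$ obtained by moving the facets through that face one lattice unit inward. They determine the structure of a displaced facet (Lemma 4.3) and use transitivity of displacements (Lemma 4.2). An induction on dimension then shows that every displaced face has the same normal fan as the original face (Theorem 4.10). Part (a) comes from displaced edges. Part (b) comes from displaced $2$-faces, together with the previously known strong Ewald condition for monotone polygons.

2. **Tu [5]** first proves that the facet normals of a deeply monotone polytope form a unimodular system (Theorem 7 there). Tu then obtains the strong and star conditions for the larger class of all monotone polytopes with this property (Theorem 1 there). That argument uses the theory of totally unimodular matrices, including the Ghouila-Houri criterion.

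### What is new

The contribution of this note is the proof in Section 2, which needs none of these intermediate results and does not assume the two-dimensional case.

Its new step is the proof of (b), on which the strong condition rests. Consider the $2$-face spanned by $u$ and $u'$. Either it has an edge vector $u\pm u'$, and (a) applies, or it is a parallelogram, and two opposite corners supply the points $\pm(u+u')$.

The other ingredients have precedents. The coordinates we use are standard [3, §3]. The idea of obtaining a symmetric point from the two ends of an edge is McDuff's, who uses it to verify the star condition [3, §4, in particular the proof of Proposition 4.7]. Tu also notes, in the proof of [5, Theorem 7], that a corner parallelepiped contains the negatives of its edge vectors. The short deductions of (c) and (d) from (a) and (b) are those of [1]. All these steps are proved below.

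## 2. Proof of Theorem 1

Let $v$ be a vertex of $P$, and let $a_1,\dots,a_n$ be the normals of the facets through $v$. By smoothness, the functions $x_i=-a_i(x)$ are linear coordinates in which the lattice is still $\mathbb Z^n$. Call them the *coordinates at $v$*.

In these coordinates the facets through $v$ are given by $x_i=-1$. So $v=(-1,\dots,-1)$, its edge vectors are the standard basis vectors $e_1,\dots,e_n$, and its corner parallelepiped is $[-1,0]^n$. Thus
$$[-1,0]^n\ \subset\ P\ \subset\ [-1,\infty)^n .$$
The two inclusions give, respectively:

> **(A)** If $u_1,\dots,u_k$ are distinct edge vectors at one vertex, then $-(u_1+\dots+u_k)\in P$.
>
> **(B)** In the coordinates at any vertex, $\mathcal E(P)\subset\{-1,0,1\}^n$.

**(a)** If an edge has edge vector $u$ at one end, it has edge vector $-u$ at the other. Applying (A) at both ends gives $-u\in P$ and $u\in P$.

**(b)** Use the coordinates at the common vertex $v$, numbered so that $u=e_1$ and $u'=e_2$. Let
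$$G=P\cap\{x_3=\dots=x_n=-1\}$$
be the $2$-face that they span. The edges of $G$ are edges of $P$. By (a) and (B), each of them is therefore parallel to $e_1$, $e_2$, $e_1+e_2$ or $e_1-e_2$.

If some edge of $G$ is parallel to $e_1+e_2$ or $e_1-e_2$, then that vector is an edge vector, and it lies in $\mathcal E(P)$ by (a).

Otherwise $G$ is a rectangle. Its edge vectors are $e_1,e_2$ at $v$ and $-e_1,-e_2$ at the opposite corner. Applying (A) at these two corners gives $-(e_1+e_2)\in P$ and $e_1+e_2\in P$.

**(c)** Given a facet $F$, use the coordinates at a vertex of $F$, numbered so that $F=P\cap\{x_1=-1\}$. By (a), (b) and the symmetry of $\mathcal E(P)$, there are signs for which
$$-e_1,\quad -e_1\pm e_2,\quad\dots,\quad -e_1\pm e_n$$
all lie in $\mathcal E(P)$. These points lie on $F$ and form a basis of $\mathbb Z^n$.

**(d)** Given a nonempty proper face $f$, use the coordinates at a vertex of $f$. Number them so that the facets containing $f$ are given by $x_i=-1$ for $1\le i\le k$. By (a), the point $\lambda=-e_1$ is in $\mathcal E(P)$. It lies on exactly one of these facets, and $-\lambda=e_1$ lies on none. ∎

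## 3. Unimodularity of the facet normals

The proof of Theorem 1 is complete and does not use this section. We add that Tu's structural result also follows directly from (A).

**Theorem 2 (Tu [5, Theorem 7]).** *If $P$ is a deeply monotone $n$-polytope, then any $n$ linearly independent facet normals $b_1,\dots,b_n$ of $P$ form a basis of the dual lattice.*

*Proof.* We show by induction on $k\le n$ that there are $k$ facets with a common point whose normals $a_1,\dots,a_k$ generate the same group as $b_1,\dots,b_k$. For $k=n$ these facets meet in a vertex, and smoothness gives the theorem.

The case $k=0$ is trivial. Suppose the claim holds for some $k<n$. Let $f$ be the intersection of the $k$ facets, with $f=P$ if $k=0$. Choose a vertex $v$ of $f$ that maximizes $b=b_{k+1}$ on $f$. Let $a_{k+1},\dots,a_n$ be the normals of the remaining facets through $v$. In the coordinates at $v$,
$$b=\sum_{i=1}^n c_ia_i,\qquad c_i=-b(e_i)\in\mathbb Z .$$

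For $i>k$, the vector $e_i$ points along an edge of $f$, so $c_i\ge0$ by the choice of $v$. Since $b\le 1$ on $P$, (A) gives
$$c_{k+1}+\dots+c_n=b(-e_{k+1}-\dots-e_n)\le1 .$$
These coefficients do not all vanish, because $b$ is not in the span of $a_1,\dots,a_k$. So exactly one of them, say $c_j$, equals $1$, and the others are $0$.

Hence $b-a_j$ is an integer combination of $a_1,\dots,a_k$. Therefore $a_1,\dots,a_k,a_j$ generate the same group as $b_1,\dots,b_{k+1}$, and the corresponding facets all contain $v$. ∎
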